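\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

{\Large\bfseries Circuit lower bounds beyond $5n$ for maps with few outputs}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\em Abstract.}
We study the number of AND and OR gates needed to compute an explicit function of $n$ Boolean variables when negations are free and depth and fan-out are unrestricted. Since 2002, the best known lower bound has been $5n-o(n)$, and allowing $o(n)$ outputs instead of one has not led to anything better. We prove that an explicit linear map with $O(\log n)$ outputs requires $5.05\,n$ gates for large $n$.

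More generally, we obtain a lower bound of $(5+\frac1{18})n-o(n)$ for every map with $o(n)$ outputs whose fibres are codes of minimum distance tending to infinity. The case of a single output remains open.

\section{Introduction}

Almost all Boolean functions require circuits of exponential size \cite{Sh}, yet only small linear lower bounds are known for functions computable in polynomial time. When all binary gates are allowed, the barrier of $3n$ was passed by Find, Golovnev, Hirsch and Kulikov \cite{FGHK}, and their bound was raised to $3.1n-o(n)$ by Li and Yang \cite{LY}.

We work in the other classical model, where the gates are binary conjunctions and disjunctions and negations are not counted. It is known as the De Morgan basis, or $U_2$. We denote by $C(f)$ the smallest number of gates in such a circuit for $f$. Schnorr \cite{Sc} showed that parity requires $3n-3$ gates, and Zwick \cite{Z} obtained $4n-O(1)$ for certain symmetric functions. Lachish and Raz \cite{LR} reached $4.5n-o(n)$, and Iwama and Morizumi refined their argument as follows.

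\medskip
{\bf Theorem \cite{IM}.} {\it There is an explicit Boolean function $f$ of $n$ variables with $C(f)\geq5n-o(n)$.}
\medskip

Amano and Tarui \cite{AT} proved that the mixing property behind this theorem cannot give more, by constructing a function that has the property and has circuits of size $5n+o(n)$.

One can also consider maps with $m$ outputs. Distinct outputs need distinct gates, so roughly $m$ can be added to any lower bound \cite{LS}. This is of no help when $m=o(n)$. In that range, Kulikov, Melanich and Mihajlin \cite{KMM} gave a short proof of a lower bound for a linear map with about $\log_2n$ outputs. Their bound is again $5n-o(n)$. To our knowledge, no larger bound was known for any explicit map with $o(n)$ outputs.

Our purpose is to prove one. Say that a map $f:\{0,1\}^n\to\{0,1\}^m$ \emph{separates at distance $D$} if $f(a)\neq f(b)$ whenever $a$ and $b$ are distinct and differ in at most $D$ coordinates.

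\begin{theorem}\label{thm:main}
If $f:\{0,1\}^n\to\{0,1\}^m$ separates at distance $D$, then
$$
C(f)\geq\left(5+\frac1{18}\right)\left(n-18m-\frac{2n}{D}\right).
$$
\end{theorem}

Syndrome maps of error-correcting codes provide examples.

\begin{theorem}\label{thm:bch}
There is a polynomial-time computable family of linear maps $f_n$, with $n$ variables and $O(\log n)$ outputs, such that $C(f_n)\geq5.05\,n$ for all large enough $n$.
\end{theorem}

These results do not improve the bound of \cite{IM} for functions with a single output. We explain the obstacle in the last section.

The proof is by gate elimination. As in \cite{LR,IM}, a variable that feeds three gates can be deleted together with five gates. From \cite{KMM} we take the observation that a variable which is left with a single gate forces the other input of that gate to be constant. We also identify variables with one another, as in \cite{DK,GKST}. The additional idea is to exploit deletions that remove \emph{exactly} five gates. If no short sequence of deletions does better on average, then each of them turns an optimal circuit into another optimal circuit. They can thus be used, at no cost, to expose gates that lie higher in the circuit. We show that this leads to a contradiction within $18$ steps.

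Section \ref{sec:prelim} contains the definitions and the counting tools. Section \ref{sec:bottom} deals with gates fed by two variables, and Section \ref{sec:formulas} with the formulas built on top of them. The two theorems are proven in Section \ref{sec:lower}, and we close with some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic setup}

A \emph{circuit} is an acyclic directed graph whose \emph{nodes} are variables and gates. A \emph{literal} of a node is that node or its negation. Each gate has two incoming edges and computes the conjunction of a literal of each of its two \emph{inputs}. Each output is a constant or a literal of a node. In the latter case we draw an edge from the node to the output. As negations are free, this model includes disjunctions. We describe gates up to negation, and rename a variable as its negation, whenever this is convenient.

If there is an edge from a node $v$ to a gate $g$, then $v$ \emph{feeds} $g$, and $g$ is a \emph{successor} of $v$, or simply a gate of $v$. One of the two values of $v$ makes the corresponding literal in $g$ false, and we say that this value \emph{kills} $g$. The \emph{degree} $d(v)$ is the number of edges leaving $v$, including those to outputs. A \emph{bottom gate} is a gate fed by two variables.

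A circuit for $f$ is \emph{optimal} if it has $C(f)$ gates. In an optimal circuit every gate has positive degree, and the nodes compute non-constant functions that are pairwise distinct, even up to negation. In particular, the two inputs of a gate are distinct.

Suppose that a gate $g$ of an optimal circuit is fed by $v$ and computes a function of $v$ and $u$ alone, where $u$ is a variable or an ancestor of $g$. Since one value of $v$ kills $g$, this function is the conjunction of a literal of $u$ and a literal of $v$. We can therefore feed $g$ directly by $u$ and $v$ and obtain another optimal circuit. We call this \emph{rewiring} $g$. The following fact is also standard.

\begin{lemma}\label{lem:path}
If a node $v$ of an optimal circuit feeds two gates $g$ and $g'$, then there is no path from $g$ to $g'$ all of whose gates other than $g'$ have degree one.
\end{lemma}
\begin{proof}
Otherwise $g$ only matters when $v$ does not kill $g'$. The input $v$ of $g$ can then be replaced by a constant, which makes $g$ superfluous.
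\end{proof}

\subsection{Deleting a variable}

A \emph{substitution} either \emph{fixes} a variable to a constant or \emph{identifies} it with a literal of another variable. It deletes one variable and does not increase $C(f)$.

After some substitutions, a node is called \emph{constant} if it computes a constant function of the remaining variables. A gate may be constant even though neither of its inputs is. A non-constant gate with a constant input computes a literal of its other input. We say that it is \emph{bypassed}: we remove it and hand its outgoing edges over to that input. We also remove the constant gates, and then any gate left without outgoing edges. The number of gates removed is the number that the substitutions \emph{save}. Note that bypassing a gate never decreases the degree of its non-constant input.

Let $k\geq1$. A map with at least one variable is \emph{$k$-tight} if
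\begin{enumerate}
\item[(T1)] it separates at distance $2$,
\item[(T2)] no output becomes constant after at most $k$ substitutions,
\item[(T3)] for all $j\leq k$, any $j$ substitutions decrease $C(f)$ by at most $5j$.
\end{enumerate}
A \emph{$k$-tight circuit} is an optimal circuit for a $k$-tight map, and \emph{tight} means $1$-tight. Our goal is to show that $18$-tight circuits do not exist. The following consequence of the definition will be used throughout.

\medskip
{\it If fixing a variable saves five gates in a $k$-tight circuit, where $k\geq2$, then the resulting circuit is $(k-1)$-tight. In particular, it is optimal.}
\medskip

We never make more than $k$ substitutions in a $k$-tight circuit. By (T2), the edges that leave a variable or a constant gate therefore always lead to gates.

\begin{lemma}\label{lem:edges}
Make at most $k$ substitutions in a $k$-tight circuit. Let $W$ be a set of nodes that contains the variables and the inputs of each of its gates. Suppose that $e$ edges lead from constant nodes in $W$ to gates outside $W$. Then at least $e$ gates outside $W$ are constant or bypassed. There are at least $e+1$ of them if some constant gate outside $W$ has a non-constant input.
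\end{lemma}
\begin{proof}
Let there be $c$ constant and $b$ bypassed gates outside $W$. Together they receive at least $e+c$ edges from constant nodes. A bypassed gate receives one such edge, and a constant gate at most two. Hence $b+2c\geq e+c$, and the inequality is strict in the second case.
\end{proof}

An \emph{exit} is an edge from a constant gate to a non-constant gate.

\begin{lemma}\label{lem:exits}
Fix a variable $x$ of a tight circuit to a value that kills $j$ gates. Let $Z$ be the set of constant gates and $t$ the number of exits. Then the gates of $Z$ fed by $x$ are exactly the killed ones, at least $j$ gates of $Z$ have an exit, and the saving is at least
\begin{equation}\label{eq:save}
d(x)+(|Z|-j)+t.
\end{equation}
\end{lemma}
\begin{proof}
Say that the value is $0$. A gate that is killed by $x=1$ and constant under $x=0$ depends on $x$ alone, contrary to optimality. This proves the first claim. A non-constant gate has at most one constant input, so $d(x)-j+t$ gates are bypassed. This gives (\ref{eq:save}).

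Now modify the original circuit. In the gates of $Z$, replace the input $x$ by $1$. For each $g\in Z$ that has an exit, add the gate $x\wedge g$ or $\neg x\vee g$, according to whether $g$ was $0$ or $1$ under $x=0$, and let the exits of $g$ start from this new gate. For both values of $x$, the original nodes outside $Z$ keep their values, so the circuit computes the same map. The $j$ gates that received the input $1$ can be removed. By optimality, at least $j$ gates were added.
\end{proof}

\subsection{A sensitivity lemma}

Condition (T1) enters the proof through the next lemma. Its first part extends the observation from \cite{KMM} mentioned above.

\begin{lemma}\label{lem:sens}
The following hold in a $k$-tight circuit.
\begin{enumerate}
\item[(a)] Fix at most $k$ variables, or make one identification, and let $x$ be a remaining variable. Call a gate of $x$ \emph{blocked} if it is constant, or has degree one and feeds a constant gate. Then some gate of $x$ is not blocked. If only one gate $A$ of $x$ is not blocked, then the other input of $A$ is constant. If moreover $d(A)=1$, then the other input of the successor of $A$ is constant as well.
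\item[(b)] Consider three assignments that differ from one another only in the variables $x$ and $y$, and let $p$ be a node. Then some path from $x$ or $y$ to an output avoids both $p$ and all the nodes that take the same value on the three assignments.
\item[(c)] If every path from a variable $x$ to an output meets a gate $p$, then fixing $x$ removes at most three gates among $p$ and its ancestors.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (T1), flipping $x$ changes some output at every assignment, so the gates of $x$ are not all blocked. The two inputs named in the statement do not depend on $x$. If either of them took its killing value at some assignment, flipping $x$ there would change no output.

(b) Otherwise, two of the assignments on which $p$ agrees would have the same image.

(c) Flipping $x$ always flips $p$. Hence, up to negation, $p$ is the sum modulo $2$ of $x$ and of the function computed by $p$ after $x$ is fixed. We can thus fix $x$ in the subcircuit that computes $p$, simplify this subcircuit, and recover $p$ with three new gates. The claim follows by optimality.
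\end{proof}

Call a variable \emph{thin} if it has degree two and \emph{thick} if it has degree three.

\begin{lemma}\label{lem:deg}
In a tight circuit, every variable is thin or thick. If $x$ is thick, then one of its values, the \emph{principal} one, kills exactly two gates. Moreover:
\begin{enumerate}
\item[(a)] The principal value saves five gates. The two killed gates are the only constant gates, each has exactly one exit, and neither is fed by a gate of degree one.
\item[(b)] If the other value kills a gate of degree at least two, then it also saves five gates, and that gate is the only constant gate.
\end{enumerate}
\end{lemma}\begin{proof}
Lemma \ref{lem:sens}(a), with no variable fixed, gives $d(x)\geq2$. By Lemma \ref{lem:exits}, a value that kills $j$ gates saves at least $d(x)+j$. So $d(x)\leq3$, and no value kills three gates.

For the principal value, (\ref{eq:save}) forces $|Z|=t=2$, and the two exits leave different gates. A gate of degree one that feeds a killed gate cannot be constant, as it would have no exit. It is not bypassed either, by Lemma \ref{lem:path}. It would therefore be a sixth removed gate. This proves (a).

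In (b), the saving is at least $2+|Z|+t$. We always have $t\geq1$, and $t\geq2$ when $|Z|\leq2$. Hence $|Z|=1$ and $t=2$.
\end{proof}

\section{Bottom gates}\label{sec:bottom}

\subsection{When one of the two variables is thin}

We first rule out two configurations in which a pair of variables has several gates in common.

\begin{lemma}\label{lem:three}
In a tight circuit, no two variables have three common gates.
\end{lemma}
\begin{proof}
Otherwise, up to renaming, these gates are $x\wedge y$, $x\wedge\neg y$ and $\neg x\wedge\neg y$. The principal values are $x=0$ and $y=1$, so all three gates have degree one by Lemma \ref{lem:deg}(a). By Lemma \ref{lem:sens}(a) with $y=1$, the successor $p$ of $x\wedge y$ is also fed by one of the other two gates. The remaining gate vanishes on three assignments of $(x,y)$, which contradicts Lemma \ref{lem:sens}(b).
\end{proof}

\begin{lemma}\label{lem:two}
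In a tight circuit, the two gates of a thin variable $x$ are not both fed by another variable $y$.
\end{lemma}
\begin{proof}
Assume that they are, and call them $h$ and $h'$. By Lemma \ref{lem:sens}(b), $y$ has a third gate $B$. By Lemma \ref{lem:sens}(a), no value of $y$ kills both $h$ and $h'$. We may thus assume that $y=0$ kills $h$ and $B$, and that $y=1$ kills $h'$. The gate $B$ is not a function of $x$ and $y$ alone, since rewiring it would contradict Lemma \ref{lem:three}. So $h$ does not feed $B$, and by Lemma \ref{lem:deg}(a), $h$ has a single successor $p$. By Lemma \ref{lem:sens}(a), the other input $g$ of $p$ is constant under $y=1$. It is a gate because $p\neq B$.

Suppose that $g\neq h'$. Applying (\ref{eq:save}) to $y=1$, we find that $h'$ and $g$ are the only constant gates and that the edge from $g$ to $p$ is the only exit. Thus $h'$ feeds only $g$, the value $h'=0$ kills $g$, and $g$ feeds only $p$. All paths from $x$ to the outputs then meet $p$. The value of $x$ that kills $h'$ removes $h$, $h'$, $g$ and $p$, contrary to Lemma \ref{lem:sens}(c).

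So $g=h'$. By optimality, $p=\neg h\wedge\neg h'$, and $p$ computes $x\oplus y$ up to negation. If $h'$ and $p$ both had degree one, all paths from $x$ would pass through $p$ and its successor. By (T1), the other input of this successor could never take its killing value, so it would be a constant function. Hence at least two edges leave $\{h,h',p\}$.

Identify $y$ with a literal of $x$ in such a way that $h$ and $h'$ vanish. By Lemma \ref{lem:sens}(a), the other input of $B$ becomes constant. In the original circuit this input is not a function of $x$ and $y$ alone. Therefore some constant gate outside $\{h,h',p\}$ has a non-constant input. By Lemma \ref{lem:edges}, the identification saves at least $3+2+1$ gates, a contradiction.
\end{proof}

Only one configuration remains for a thin variable that feeds a bottom gate.

\begin{proposition}\label{prop:thin}
Let $h=x\wedge y$ be a bottom gate of a tight circuit. Assume that $x$ is thin and let $A$ be its other gate. Then $y$ is thick and its principal value is $0$. Moreover, if $g$ is the second gate killed by $y=0$, then $d(h)=d(g)=1$, the successor of $g$ is $A$, and $d(A)\geq2$.
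\end{proposition}
\begin{proof}
By Lemma \ref{lem:sens}(a), the other input $g$ of $A$ is constant under $y=0$. By Lemma \ref{lem:two} and rewiring, $g$ is neither $y$ nor $h$. So it is a gate distinct from $h$.

First suppose that $y$ is thin. Its other gate $B$ differs from $A$, and by symmetry we may assume that there is no path from $B$ to $A$. Then $g$ depends on $x$ and $y$ only through $h$. It is therefore constant on the set where $h=0$.

Under $x=0$, the gates $h$, $g$ and $A$ are thus constant. By Lemma \ref{lem:exits}, there is no other constant gate, and none of these three has more than one exit. Hence $A$ has a single successor $A'$, which is not constant under $x=0$. We have $A'\neq B$ by Lemma \ref{lem:sens}(b), applied to the three assignments with $h=0$. By Lemma \ref{lem:sens}(a), the other input of $B$ is constant under $x=0$, so it is $h$ or $g$.

It follows that $h$, $g$ and $B$ are constant under $y=0$. As before, they are the only constant gates, and $d(B)=1$. By Lemma \ref{lem:sens}(a), the other input of $A'$ is one of $y$, $h$, $g$ and $B$. It is not $y$, since $A'\neq B$. It is not $h$ or $g$, since $A'$ is not constant under $x=0$. So $A$ and $B$ both feed only $A'$, which contradicts Lemma \ref{lem:sens}(b).

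Thus $y$ is thick. If $y=0$ were not principal, then by (\ref{eq:save}), $h$ and $g$ would be the only constant gates, and the edge from $g$ to $A$ the only exit. The path $h,g,A$ would contradict Lemma \ref{lem:path}. So $y=0$ is principal, and it kills $h$ and $g$. By Lemma \ref{lem:deg}(a), $d(g)=1$. If $h$ fed $g$, we could rewire $g$ to $x$ and $y$, and the path $g,A$ would contradict Lemma \ref{lem:path}. Hence $d(h)=1$ as well.

Finally, suppose that $A$ has a single successor $A'$. By Lemma \ref{lem:sens}(a) with $y=0$, the other input of $A'$ is $y$ or $h$. In the first case, the path $g,A,A'$ contradicts Lemma \ref{lem:path}. In the second, all paths from $x$ to the outputs meet $A'$. The value of $x$ that kills $A$ then removes $h$, $g$, $A$ and $A'$, contrary to Lemma \ref{lem:sens}(c).
\end{proof}

In particular, every bottom gate of a tight circuit is fed by a thick variable.

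\subsection{The degree of a bottom gate}

\begin{proposition}\label{prop:bottom}
In a $2$-tight circuit, every bottom gate has degree one.
\end{proposition}
\begin{proof}
Let $h=x\wedge y$ have degree at least two. By Proposition \ref{prop:thin}, $x$ and $y$ are thick. A gate of $x$ or $y$ that is a function of $x$ and $y$ alone must be a bottom gate, since rewiring it would otherwise create a variable of degree four. In particular, $h$ feeds no gate of $x$ or $y$. By Lemma \ref{lem:deg}(a), both variables then have principal value $1$.

If $h$ is their only common gate, then fixing $y=1$ gives a tight circuit in which $x$ has degree at least $2+d(h)\geq4$. This is impossible, so there is a second common gate $h'=\neg x\wedge\neg y$. Let $k_x$ and $k_y$ be the third gates of $x$ and $y$. They are distinct by Lemma \ref{lem:three}. By Lemma \ref{lem:deg}(a), the gates $h'$, $k_x$ and $k_y$ have degree one, and none of them feeds another.

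There may be a gate $p$ fed by both $h$ and $h'$, in which case $p=\neg h\wedge\neg h'$. By optimality, no further gate has both of its inputs among $h$, $h'$ and $p$. Let $S$ be the set of gates other than $p$ that are fed by $h$ or by $p$. Then $|S|\geq2$, and $S$ contains neither $k_x$ nor $k_y$.

Identify $y$ with $\neg x$. This makes $h$ and $h'$ constant, and at least three edges leave them. By Lemma \ref{lem:edges} and (T3), every other constant gate has two constant inputs, so it can only be $p$. Thus the values $h=0$ and $p=1$ kill no gate of $S$. At $x=y=1$, the gates $h$ and $p$ take the opposite values, and these kill every gate of $S$.

Return to the original circuit and fix $y=1$. The result is tight. The bypassed gates are $h$ and the successors of $h'$ and $k_y$. If the successor of $k_y$ is not in $S$, then $x$ now feeds $k_x$ and all the gates of $S$. The value $x=1$ kills all of them, contrary to Lemma \ref{lem:deg}. So $k_y$ feeds a gate of $S$, and by symmetry $k_x$ feeds another one. After fixing $y=1$, the variable $x$ then feeds both $k_x$ and its only successor. This contradicts Lemma \ref{lem:path}.
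\end{proof}

\section{Formulas}\label{sec:formulas}

A gate $r$ is the \emph{root of a formula} if all the gates among its proper ancestors have degree one. The formula $F$ consists of $r$ and these gates. The degree of $r$ is arbitrary. The \emph{leaves} of $F$ are the edges from variables to its gates, and we also call them the \emph{occurrences} of these variables. A formula with $L$ leaves has $L-1$ gates. The two inputs of $r$ determine the two \emph{branches} of $F$, each of which is a formula or a single leaf.

If some substitutions make $r$ constant, then all of $F$ is removed. By Lemma \ref{lem:edges}, the saving is then at least
\begin{equation}\label{eq:formula}
L-1+d(r)+e,
\end{equation}
where $e$ is the number of edges from fixed variables to gates outside $F$.

\subsection{The size of a formula}

\begin{lemma}\label{lem:outside}
In a tight circuit, every variable that occurs in a formula also feeds a gate outside it. In particular, a thin variable occurs at most once in a formula, and a thick one at most twice.
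\end{lemma}
\begin{proof}
Suppose that all the gates of $x$ lie in $F$. By Lemma \ref{lem:path}, none of them is an ancestor of another, so none of them is the root. By Lemma \ref{lem:sens}(c), fixing $x$ removes at most three gates of $F$. If $x$ were thick, its principal value would remove five. So $x$ is thin. The value that kills a gate $g$ of $x$ removes both gates of $x$ and the successor of $g$. The other input of $g$ must then be a variable, as it would otherwise be a fourth removed gate. By Proposition \ref{prop:thin}, the second gate of $x$ has degree at least two, a contradiction.
\end{proof}

A formula is \emph{read-once} if no variable occurs in it twice. Consider a read-once formula with $a$ leaves, and let $c_i$ be the least number of variables that must be fixed to force the value $i$. Then
\begin{equation}\label{eq:ms}
c_0c_1\leq a.
\end{equation}
This inequality goes back to Moore and Shannon \cite{MS}. It follows by induction: in a conjunction, $c_0$ is the minimum and $c_1$ is the sum of the corresponding numbers for the two branches, and a negation exchanges $c_0$ and $c_1$.

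\begin{proposition}\label{prop:size}
In an $18$-tight circuit, if both branches of a formula have at most $18$ leaves, then both have at most $9$ leaves.
\end{proposition}
\begin{proof}
Let $P$ and $Q$ be the branches and $r$ the root. We bound the number $q$ of leaves of $Q$.

As long as some variable occurs twice in $P$, fix it to its principal value. By Lemma \ref{lem:outside}, such a variable is thick and does not occur in $Q$. By Lemma \ref{lem:path} it does not feed the root of $P$, so $P$ does not become constant. Thus $r$ survives and $Q$ is unchanged. After at most $9$ steps we reach a $9$-tight circuit in which $P$ is read-once, with $a$ leaves, where $1\leq a\leq18$.

Let $c$ be the least number of variables needed to force $P$ to the value that kills $r$, and let $c'$ be the number needed for the other value. If $c\geq5$, then $a\geq5c'$ by (\ref{eq:ms}), and so $c'\leq3$. By (\ref{eq:formula}), forcing the other value then saves at least $a+c'\geq6c'$ gates, contrary to (T3). Hence $c\leq4$.

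By (\ref{eq:formula}) and Lemma \ref{lem:outside}, killing $r$ with $c$ variables saves at least $a+q+c$ gates. Therefore
$$
q\leq4c-a.
$$
As $a\geq cc'$, this gives $q\leq9$ unless $c=4$ and $c'=1$. In that case, forcing $P$ with one variable saves at least $a+1$ gates, so $a=4$. A read-once formula with $c=a=4$ is, up to negation, a conjunction of four literals, so each of its variables can make it constant. One of these variables is thick by Proposition \ref{prop:thin}. It saves six gates by (\ref{eq:formula}), a contradiction.
\end{proof}

\subsection{The degree of the root}

We now extend Proposition \ref{prop:bottom} to larger formulas. The case of three leaves needs its own argument.

\begin{lemma}\label{lem:L3}
In a $3$-tight circuit, the root of a formula with three leaves has degree one.
\end{lemma}
\begin{proof}
Assume that the root $r$ has degree at least two. Its inputs are a bottom gate $h=x\wedge y$ and a variable $z$, which differs from $x$ and $y$ by Lemma \ref{lem:path}. By (\ref{eq:formula}), $d(r)=2$ and any variable that can make $r$ constant on its own is thin. So $z$ is thin. Since one of $x$ and $y$ is thick, $h=0$ does not kill $r$, and we may write $r=h\vee z$.

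The second gate of $z$ is not fed by $r$, because rewiring it to $z$ and $h$ would contradict Proposition \ref{prop:bottom}. Let $T$ consist of this gate and the two successors of $r$, so that $|T|=3$. By Lemma \ref{lem:edges} and (T3), $r$ is the only constant gate under $z=1$. Hence all three gates of $T$ are killed when $h=z=0$.

Both $x$ and $y$ are thick. Indeed, if $y$ were thin, its second gate would be fed by $z$ or $r$, by Lemma \ref{lem:sens}(a) with $z=1$. But by Proposition \ref{prop:thin}, it would be fed by a gate of $x$.

Call a gate of $x$ a \emph{direct link} if it belongs to $T$. Call it an \emph{indirect link} if it is killed by $x=0$, has degree one, and feeds a gate of $T$. We claim that $x$ has a link. Suppose that it has no direct link. If $x=1$ were principal, fixing it would turn $r$ into a bottom gate of degree at least two in a $2$-tight circuit, contrary to Proposition \ref{prop:bottom}. So $x=0$ is principal, and it kills $h$ and a second gate, which has degree one. If the latter does not feed a gate of $T$, then after fixing $x=0$, the value $z=0$ kills all three gates of $T$. This contradicts Lemma \ref{lem:deg} and proves the claim.

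The same holds for $y$. Choose links $\ell_x$ and $\ell_y$, and let $b_x$ and $b_y$ be the remaining gates of $x$ and $y$. Under $y=z=0$, the gates $h$ and $\ell_x$ are blocked, so $b_x$ is not. In particular $b_x\notin T\cup\{\ell_y\}$, and similarly $b_y\notin T\cup\{\ell_x\}$. Now apply Lemma \ref{lem:sens}(b) to three assignments with $h=z=0$. It shows that
\begin{equation}\label{eq:b}
b_x\neq b_y,\text{ and neither of them is the only successor of the other.}
\end{equation}
We distinguish two cases.

\smallskip
\underline{Case 1}: Both links are indirect.

They are distinct, since a common link would compute $h$, and so they feed different gates of $T$. Fix $y=0$, which is principal. The bypassed gates are $r$, $b_y$ and the successor of $\ell_y$. In the resulting tight circuit, $z$ has degree at least three, and $z=0$ kills the two surviving gates of $T$. One of them is fed by $\ell_x$, which has degree one. This contradicts Lemma \ref{lem:deg}(a).

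\smallskip
\underline{Case 2}: Some link is direct.

First suppose that $\ell_x$ is killed by $x=1$ and $\ell_y$ by $y=1$, so that both are direct. Neither is fed by $z$, since $x=y=1$ would then block both gates of $z$. So the successors of $r$ are $\neg x\wedge r=\neg x\wedge z$ and $\neg y\wedge r=\neg y\wedge z$. This makes $r$ superfluous, contrary to optimality. Up to exchanging $x$ and $y$, we may therefore assume that $\ell_x$ is direct and that $\ell_y$ is killed by $y=0$.

We have $d(b_x)=1$. If the principal value of $x$ kills $b_x$, this follows from Lemma \ref{lem:deg}(a), because $b_x$ feeds neither $h$ nor $\ell_x$. Otherwise $b_x$ is the only gate killed by $x=1$. If it had degree at least two, then by Lemma \ref{lem:deg}(b), fixing $x=1$ would turn $r$ into a bottom gate of degree at least two in a $2$-tight circuit.

Now fix $y=0$, which is principal. The constant gates are $h$ and $\ell_y$. The bypassed gates are $r$, $b_y$ and the unique successor $w$ of $\ell_y$. In the resulting tight circuit, $\ell_x$ is a bottom gate fed by $x$ and $z$, and $x$ is thin by (\ref{eq:b}). By Proposition \ref{prop:thin}, $z$ is now thick, and the second gate of $x$ has degree at least two. In view of (\ref{eq:b}), the latter requires $w$ to be $b_x$ or the successor of $b_x$. So the inputs of $w$ are $\ell_y$ and one of $x$ and $b_x$, and in particular $w\notin T$. Consequently $\ell_y$ is direct. One gate of $T$ has then been killed and the other two have not been bypassed. So $z$ is thin, a contradiction.
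\end{proof}

\begin{theorem}\label{thm:root}
Let $L\geq2$. In an $L$-tight circuit, the root of a formula with $L$ leaves has degree one.
\end{theorem}
\begin{proof}
We use induction on $L$. By Proposition \ref{prop:bottom} and Lemma \ref{lem:L3}, we may take $L\geq4$. Assume that the root $r$ of the formula $F$ has degree at least two. By (\ref{eq:formula}) and Lemma \ref{lem:outside},
\begin{equation}\label{eq:nokill}
\text{fixing one variable never makes $r$ constant.}
\end{equation}
In particular, both inputs of $r$ are gates.

Let $x$ be a thick variable that occurs in $F$, and fix it to its principal value. The resulting circuit is $(L-1)$-tight, and $r$ is replaced by a node $r'$, possibly $r$ itself. Call $x$ \emph{collapsing} if $r'$ is a variable, and \emph{special} otherwise. If $x$ is special, then $r'$ is the root of a formula with fewer leaves, so $d(r')=1$ by induction. Thus the principal value of a special variable kills a successor of $r$.

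We claim that two distinct special variables $x$ and $y$ each occur once in $F$, and in the same bottom gate. Indeed, the gate fed by $y$ and $r$ survives when $x$ is fixed, and becomes the only successor of $r'$. By Lemma \ref{lem:path}, $y$ no longer occurs in the formula. All its occurrences were therefore in gates killed by $x$, and $F$ contains at most one such gate. The claim follows by symmetry.

Next we show that no variable is collapsing. Let $x$ be one, with principal value $0$. Since $r$ is bypassed, one of its inputs is killed by $x$. By Lemma \ref{lem:deg}(a), this input is a bottom gate $x\wedge u$. The other input is bypassed too, and $x$ occurs at most twice in $F$. Taking (\ref{eq:nokill}) into account, only two cases remain up to negation. In both, $u$, $v$ and $z$ are literals of variables other than $x$.

\smallskip
\underline{Case 1}: $r=(x\wedge u)\vee(\neg x\wedge z)$.

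If $u$ and $z$ are literals of the same variable, then $r=x\oplus z$ by optimality. One of the two identifications of $x$ and $z$ makes $r$ kill one of its successors. A topologically first constant gate outside $F$ has a non-constant input, so by Lemma \ref{lem:edges}, this identification saves at least $3+2+1$ gates. Hence the two variables are distinct.

The principal value of $x$ does not kill $\neg x\wedge z$, so $z$ is thick by Proposition \ref{prop:thin}. Both gates of $x$ in $F$ are blocked under $u=z=0$, and also under $u=z=1$. By Lemma \ref{lem:sens}(a), the third gate of $x$ is then fed by neither $z$ nor $r$. So after fixing $x=0$, the degree of $z$ is at least $2+d(r)\geq4$, contrary to Lemma \ref{lem:deg}.

\smallskip
\underline{Case 2}: $r=(x\wedge u)\vee\neg\big((x\wedge v)\vee z\big)$.

By Lemma \ref{lem:path}, $v$ and $z$ are literals of different variables. If $u=\neg z$, then $z=1$ contradicts (\ref{eq:nokill}). If $u=z$, then identifying $x$ with $z$ makes $r$ constant and saves six gates by (\ref{eq:formula}). If $u=v$ or $u=\neg v$, then $r$ equals $(x\wedge u)\vee\neg z$ or $(x\wedge u)\vee(\neg x\wedge\neg z)$ respectively, and fewer gates suffice.

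So $u$ and $v$ are literals of distinct variables that each occur once in $F$. The two gates killed by $x=0$ feed only gates of $F$, so both variables are thick by Proposition \ref{prop:thin}. As a collapsing variable occurs twice, both are special. But they lie in different bottom gates, which contradicts the claim above.

\smallskip
All the thick variables of $F$ are therefore special. Each branch of $F$ contains a bottom gate, and each bottom gate is fed by a thick variable. By the claim, there is only one thick variable $x$, and it feeds two bottom gates of $F$ whose other variables are thin. By Proposition \ref{prop:thin}, its principal value kills both of these gates. It also kills a successor of $r$, contrary to Lemma \ref{lem:deg}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:notight}
No map is $18$-tight.
\end{theorem}
\begin{proof}
Consider an $18$-tight circuit. We show, in topological order, that every gate has degree one and is the root of a formula with at most $18$ leaves. If this holds for the gates that precede $r$, then $r$ is the root of a formula whose branches have at most $18$ leaves. By Proposition \ref{prop:size}, the whole formula has at most $18$ leaves, and by Theorem \ref{thm:root}, $d(r)=1$.

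Every output therefore depends on at most $18$ variables. There is at least one output by (T1), so this contradicts (T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We delete all the variables of $f$ by substitutions. Each current variable represents a \emph{class} of original variables: itself and those that have been identified with it, directly or not. While variables remain, we perform the first applicable step among the following.
\begin{enumerate}
\item If at most $18$ substitutions make some output constant, make them and discard that output.
\item If two assignments that differ in one or two variables have the same image, fix these variables arbitrarily.
\item Otherwise the current map satisfies (T1) and (T2) with $k=18$. By Theorem \ref{thm:notight}, there are $j\leq18$ substitutions that decrease its complexity by at least $5j+1\geq(5+\frac1{18})j$. Make them.
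\end{enumerate}
Steps of the first kind delete at most $18m$ variables in total. In a step of the second kind, the two assignments correspond to two distinct original assignments with the same image under $f$. These differ in more than $D$ coordinates, all of which lie in the classes being fixed. Hence there are at most $n/D$ such steps, and they delete at most $2n/D$ variables.

At least $n-18m-2n/D$ variables are thus deleted in steps of the third kind. As no step increases the complexity, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bch}]
We use the syndrome map of a BCH code \cite{BRC,H}. Let $q=\lceil\log_2(n+1)\rceil$, and let $\alpha_1,\dots,\alpha_n$ be distinct non-zero elements of the field $\mathbb F_{2^q}$. The field and these elements can be constructed in time polynomial in $n$. Set
$$
f_n(x)=\Big(\sum_{i=1}^n x_i\,\alpha_i^{2j-1}\Big)_{1\leq j\leq1000}.
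$$
This is a linear map over $\mathbb F_2$ with $1000q$ binary outputs.

If $f_n(x)=0$, then repeated squaring shows that $\sum_ix_i\alpha_i^j=0$ for all $1\leq j\leq2000$. Since Vandermonde matrices are invertible, $x$ is zero or has more than $2000$ non-zero coordinates. So $f_n$ separates at distance $2000$, and Theorem \ref{thm:main} gives
$$
C(f_n)\geq\frac{91}{18}\cdot\frac{999}{1000}\,n-O(\log n)=5.0505\,n-O(\log n).
$$
This exceeds $5.05\,n$ for large $n$.
\end{proof}

\section{Consequences and further questions}

Letting the distance grow in Theorem \ref{thm:main} removes the loss in the leading constant.

\begin{corollary}
Let $H_n$ be a parity check matrix with $o(n)$ rows of a binary linear code of length $n$. If the minimum distance of the code tends to infinity with $n$, then the map $x\mapsto H_nx$ requires $(5+\frac1{18})n-o(n)$ gates.
\end{corollary}

The main remaining question is whether $5n$ can be exceeded with a single output. Our argument needs every variable to be sensitive at every assignment, and among single-output functions only parity and its negation have this property. For the characteristic function of a code, the gates provided by Lemma \ref{lem:sens}(a) are only guaranteed to be constant on the code. They may still be needed to reject other words, so they cannot simply be removed.

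We have not tried to optimize the number $18$, which comes from Proposition \ref{prop:size}. For comparison, the row and column parities of a square array of $n$ bits separate at distance $3$. They can be computed with fewer than $2n$ additions modulo $2$, and so with fewer than $6n$ gates. We expect that large distances cannot be achieved more cheaply.

\begin{conjecture}
If a map with $n$ variables and $o(n)$ outputs separates at a distance that tends to infinity with $n$, then it requires at least $6n-o(n)$ gates.
\end{conjecture}

\end{document}
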